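\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}

\title{\bf A short proof of the open mapping theorem for regular quaternionic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gentili and Stoppato proved that a non-constant regular function of a
quaternionic variable is open away from the closure of its degenerate
set. We derive this theorem directly from the definition of regularity,
by applying the classical Hurwitz theorem to a $2\times 2$ determinant.
No earlier result on regular functions is used.
\end{abstract}


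\section{Introduction}

Write $\hh$ for the real algebra of quaternions, with its usual basis
$1,i,j,k$, and $\s=\{I\in\hh : I^2=-1\}$ for the set of its imaginary
units. Every quaternion can be written as $x+yI$ with $x,y\in\rr$ and
$I\in\s$. The set $x+y\s$ is a 2-sphere, except that it reduces to a
real point when $y=0$. The following analog of holomorphy is due to
Gentili and Struppa \cite{advances}; the resulting theory is the subject
of the monograph \cite{book}.

\begin{definition}
A real differentiable function $f:\Omega\to\hh$ on a domain
$\Omega\subseteq\hh$ is \textnormal{regular} if, for each $I\in\s$,
\begin{equation}\label{cr}
\left(\frac{\partial}{\partial x}+I\frac{\partial}{\partial y}\right)f(x+yI)=0
\end{equation}
whenever $x+yI\in\Omega$. A 2-sphere $x+y\s\subseteq\Omega$, with
$y\neq0$, is \textnormal{degenerate} if $f$ is constant on it. These
spheres make up the \textnormal{degenerate set} $D_f$.
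\end{definition}

Our purpose is to give a short proof of the main result of Gentili and
Stoppato's paper \cite{open}, which concerns the ball
$B(0,R)=\{q\in\hh:|q|<R\}$.

\begin{theorem}[Open Mapping Theorem]\label{open}
If $f$ is regular and non-constant on $B(0,R)$, then its restriction to
$B(0,R)\setminus\overline{D_f}$ is an open map into $\hh$.
\end{theorem}

The proof in \cite{open} starts from the power series expansion, the
regular product, conjugate and symmetrization, and the structure of the
zero sets. It constructs a regular reciprocal and relates it to $1/f$
through a diffeomorphism. The quaternionic maximum modulus principle and
a study of $|f|$ on the 2-spheres then yield a minimum modulus
principle, from which openness follows. The extensions to other domains
and to the octonions in \cite{zerosopen,altavilla,division} also pass
through the reciprocal and the minimum modulus principle. Ghiloni and
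Perotti \cite{orientation} take another route, which combines the sign
of the Jacobian and a description of the fibers with results from
differential topology.

None of these tools is needed here. We observe that, for $z$ complex and
$p\in\hh$, the expression
\[
v\,\bigl(f(v^{-1}zv)-p\bigr)
\]
is holomorphic in $z$ and complex linear in $v\in\hh\simeq\cc^2$. Solving
$f(q)=p$ thus amounts to finding a zero $z$ of a holomorphic determinant
and a non-zero vector $v$ in the corresponding kernel. When $p$ is
perturbed, the zero persists by Hurwitz's theorem. The direction of $v$
can jump only if the kernel is all of $\cc^2$, in which case $f$ is
constant on the sphere through $z$.

The ingredients have precedents. For polynomials over a division ring,
the linearity in $v$ underlies the classical description of the roots in
a conjugacy class, developed by Gordon and Motzkin \cite{gordon} and by
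Lam and Leroy (see \cite{leroy}). For regular functions it is a form of
the fact, proven in \cite{open,extension}, that $f$ is affine on each
sphere $x+y\s$. The parametrization $q=v^{-1}zv$ occurs in the twistor
construction of \cite{twistor}, and matrix realizations of regular
functions are also in use, for instance in \cite{matrix}. Our determinant
is the symmetrization of $f-p$ restricted to $\cc$, whose zeros are known
to detect the spheres on which $f$ takes the value $p$; see
\cite{open,mongodi,picard}. The closest earlier arguments are those of
Wang \cite{wang}, who counts zeros of the symmetrization to show, over
the octonions, that open unions of spheres $x+y\s$ have open images, and
of Mongodi \cite{mongodi}, who uses it to transfer the theorems of
Rouch\'e and Hurwitz to regular functions. Such arguments locate a
sphere containing a solution, whereas theorem \ref{open} requires
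locating the solution on that sphere. Our contribution is to keep the
linear map along with its determinant, so that one short argument does
both.

Section \ref{preliminary} collects classical facts. The proof consists
of one lemma, in section \ref{linear}, and a limiting argument, in
section \ref{opensection}. It covers at no extra cost the more general
domains of \cite{zerosopen}. Section \ref{minimumsection}, which is not
needed for theorem \ref{open}, recovers the minimum modulus principle
from the same lemma.


\section{Preliminary results}\label{preliminary}

We identify $\cc$ with $\rr+i\rr$ and regard $\hh$ as a complex vector
space with basis $1,j$, the scalars acting \emph{on the left}. Right
multiplication by any quaternion is then $\cc$-linear. A real
differentiable map $g$ from an open subset of $\cc$ to $\hh\simeq\cc^2$
is holomorphic exactly when $\partial_xg+i\,\partial_yg=0$.

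For $z=x+yi\in\cc$ we have
\begin{equation}\label{conjugates}
\{v^{-1}zv : v\in\hh,\ v\neq0\}=x+y\s .
\end{equation}
Indeed, $v^{-1}iv\in\s$ for all $v\neq0$. Conversely, given $I\in\s$,
the equation $iv=vI$ has the non-zero solution $v=i+I$ if $I\neq-i$, and
$v=j$ if $I=-i$. Note that $v^{-1}zv$ depends only on the complex line
$\cc v$, because complex scalars commute with $z$.

As in \cite{open}, a union of sets of the form $x+y\s$ is called
\emph{circular}. From now on $\Omega$ is a circular domain such that
$\Delta=\Omega\cap\cc$ is connected and meets $\rr$. For theorem
\ref{open} one takes $\Omega=B(0,R)$, and $\Delta$ is a disc.

We need two facts from one complex variable. The first is the identity
principle: a holomorphic function on $\Delta$ that vanishes on
$\Delta\cap\rr$, or on a disc, is zero. The second is the following
(apply \cite[Theorem VII.2.5]{conway} to small discs around $z_0$).

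\begin{theorem}[Hurwitz]\label{hurwitz}
Let holomorphic functions $g_n:\Delta\to\cc$ converge locally uniformly
to $g\not\equiv0$, and let $g(z_0)=0$. Then there are points
$z_n\to z_0$ such that $g_n(z_n)=0$ for all large $n$.
\end{theorem}


\section{Linearization on the 2-spheres}\label{linear}

\begin{definition}
Let $f:\Omega\to\hh$ be regular. For $p\in\hh$ and $z\in\Delta$, define
$A_p(z):\hh\to\hh$ by $A_p(z)0=0$ and
\begin{equation}\label{A}
A_p(z)v=v\,\bigl(f(v^{-1}zv)-p\bigr)\qquad (v\neq0).
\end{equation}
\end{definition}

Thus, for $v\neq0$, the equation $A_p(z)v=0$ means that $f(v^{-1}zv)=p$.

\begin{lem}\label{key}
The map $A_p(z)$ is $\cc$-linear and depends holomorphically on $z$. If
$f$ is not constant, then $\det A_p(z)$ does not vanish identically on
$\Delta$.
\end{lem}

\begin{proof}
Fix $v\neq0$ and set $I=v^{-1}iv$. Since $iv=vI$, equation \eqref{cr}
gives
\[
(\partial_x+i\,\partial_y)\bigl[A_p(x+yi)v\bigr]
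=v\,(\partial_x+I\,\partial_y)f(x+yI)=0,
\]
so $z\mapsto A_p(z)v$ is holomorphic.

For real $z$, the map $A_p(z)$ is right multiplication by $f(z)-p$,
which is $\cc$-linear. Hence, for $v,w\in\hh$ and $\lambda\in\cc$, the
holomorphic map
\[
z\mapsto A_p(z)(\lambda v+w)-\lambda A_p(z)v-A_p(z)w
\]
vanishes on $\Delta\cap\rr$, and therefore on $\Delta$. This proves
linearity.

Finally, a right multiplication is singular only if it is zero. So if
$\det A_p\equiv0$, then $A_p$ vanishes on $\Delta\cap\rr$, and therefore
on $\Delta$. By \eqref{conjugates} and \eqref{A}, this means that
$f\equiv p$.
\end{proof}

As an illustration, if $f(q)=\sum_n q^na_n$ then
$A_p(z)v=\sum_n z^nva_n-vp$, and the first assertion of the lemma can be
read off the formula.


\section{The open mapping theorem}\label{opensection}

We prove a slightly stronger statement than theorem \ref{open}.

\begin{theorem}\label{main}
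Let $f:\Omega\to\hh$ be regular and non-constant. If an open set
$U\subseteq\Omega$ contains every degenerate sphere that it meets, then
$f(U)$ is open.
\end{theorem}

\begin{proof}
Suppose not. Then there are $q_0\in U$ and points $p_n\notin f(U)$
converging to $p=f(q_0)$. Write $q_0=v_0^{-1}z_0v_0$ with $z_0\in\Delta$
and $v_0\neq0$. Then $A_p(z_0)v_0=0$, so $\det A_p(z_0)=0$.

The difference $A_{p_n}(z)-A_p(z)$ is right multiplication by $p-p_n$,
so $\det A_{p_n}\to\det A_p$ locally uniformly. By lemma \ref{key} and
Hurwitz's theorem, for large $n$ there are points $z_n\to z_0$ and unit
vectors $v_n$ with
\[
A_{p_n}(z_n)v_n=0 .
\]
Passing to a subsequence, we may assume that $v_n$ tends to a unit
vector $v$. Then $A_p(z_0)v=0$.

The points $v_n^{-1}z_nv_n$ lie outside $U$, since their images are the
$p_n$. As $U$ is open, their limit $q=v^{-1}z_0v$ also lies outside $U$.
In particular $q\neq q_0$, so $v\notin\cc v_0$. The linear map
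$A_p(z_0)$ thus vanishes on the basis $v_0,v$ of $\hh\simeq\cc^2$, and is
zero. By \eqref{conjugates} and \eqref{A}, $f\equiv p$ on the 2-sphere
$x+y\s$ through $q_0$ and $q$. This degenerate sphere meets $U$ without
being contained in it, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{open}]
An open subset of $B(0,R)\setminus\overline{D_f}$ is open in $\hh$ and
meets no degenerate sphere. Its image is open by theorem \ref{main}.
\end{proof}

Theorem \ref{main} also contains the other openness statements of
\cite{open}. For non-constant $f$, every circular open set, including
$\Omega$ itself, has open image; and if $D_f=\emptyset$ then $f$ is open
on all of $\Omega$.

The example $f(q)=q^2+1$ of \cite{open} shows that the hypothesis on $U$
cannot be dropped. Here $f(x+yI)=x^2-y^2+1+2xyI$, so the values $tj$ with
$t\in\rr\setminus\{0\}$ are taken only on $\rr+j\rr$. The image of a
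small ball around $i$ therefore contains $0$ but is not a neighborhood
of $0$.


\section{The minimum modulus principle}\label{minimumsection}

We close by deriving from lemma \ref{key} the principle on which the
original proof rests. The idea of inverting and then applying the maximum
principle comes from \cite{open}; here an inverse matrix plays the part
of the regular reciprocal.

\begin{theorem}[Minimum Modulus Principle]
A non-constant regular function $f:\Omega\to\hh$ vanishes at every local
minimum point of $|f|$.
\end{theorem}

\begin{proof}
Let $q_0=v_0^{-1}z_0v_0$, with $z_0\in\Delta$, be a local minimum point,
and suppose that $p=f(q_0)\neq0$. Put $w=A_0(z_0)v_0=v_0p\neq0$. If
$A_0(z)v=w$, then $|f(v^{-1}zv)|=|w|/|v|$ by \eqref{A}. Hence
\begin{equation}\label{bound}
|v|\leq|v_0|\quad\text{whenever $A_0(z)v=w$ and $(z,v)$ is close to $(z_0,v_0)$.}
\end{equation}

If $A_0(z_0)u=0$, then \eqref{bound} gives $|v_0\pm tu|\leq|v_0|$ for
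small $t>0$, and the parallelogram law forces $u=0$. So $A_0(z_0)$ is
invertible, and $v(z)=A_0(z)^{-1}w$ is holomorphic on a small disc around
$z_0$, with $v(z_0)=v_0$ and $|v(z)|\leq|v_0|$. By the complex maximum
modulus principle, the Hermitian product $\langle v(z),v_0\rangle$ in
$\cc^2$ is constantly equal to $|v_0|^2$. It follows that
\[
|v(z)-v_0|^2=|v(z)|^2-|v_0|^2\leq0 .
\]
Thus $A_p(z)v_0=A_0(z)v_0-w$ vanishes on the disc, and therefore on
$\Delta$. This gives $\det A_p\equiv0$, contrary to lemma \ref{key}.
\end{proof}


\end{document}
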